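\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{L^{p-1}_{sp}(\R^n)}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dxy}{\,{\rm d}x{\rm d}y}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Perron alternative\\ for nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

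\begin{document}
\maketitle

\begin{abstract}
We consider operators of fractional $p$-Laplace type with measurable kernels, for all $s\in(0,1)$ and $p>1$. Korvenp\"a\"a, Kuusi and Palatucci proved that, in any open set and for any datum in the tail space, each Perron solution is $(s,p)$-harmonic, identically $+\infty$, or identically $-\infty$. We give a short, self-contained proof of this theorem. It rests on one interior estimate, a Harnack inequality which also bounds the tail of the positive part, and we derive that estimate from a single test function. No obstacle problem, H\"older estimate or theory of supersolutions is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Perron's method attaches to a Dirichlet datum, however rough, the infimum of the superharmonic functions lying above it. The first fact to establish is that this infimum solves the equation unless it is identically infinite. For equations of $p$-Laplace type this is classical; see \cite{GLM86,HKM06}. Here we study the nonlocal equation
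\begin{equation}\label{eq}
{\rm P.V.}\int_{\R^n}|v(x)-v(y)|^{p-2}\big(v(x)-v(y)\big)K(x,y)\dy=0,
\end{equation}
where $s\in(0,1)$, $p>1$, and $K$ is a symmetric measurable kernel with
\begin{equation}\label{kernel}
\Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
In this generality the result is due to Korvenp\"a\"a, Kuusi and Palatucci \cite{KKP17}. Independently, Lindgren and Lindqvist \cite{LL17} treated the fractional $p$-Laplacian with bounded data. Bj\"orn, Bj\"orn and Kim \cite{BBK} later built on the superharmonic functions of \cite{KKP17} to handle a larger upper class in bounded sets.

Distant values of a function enter \eqref{eq}, and we measure them by the weighted mean
\[
T_{z,r}(f):=\Big(\int_{\R^n}|f|^{p-1}\,{\rm d}\mu_{z,r}\Big)^{\frac1{p-1}},
\qquad
{\rm d}\mu_{z,r}(y):=\frac{c_0\,r^{sp}\dy}{(r+|y-z|)^{n+sp}},
\]
where $c_0=c_0(n,s,p)$ makes $\mu_{z,r}$ a probability measure. It is comparable to the nonlocal tail of \cite{DKP16} plus the $L^{p-1}$ mean over $B_r(z)$. The \emph{tail space} $\tail$ consists of the measurable $f$ for which one, and hence each, of these means is finite. The next two definitions are those of \cite{KKP17}; weak solutions are recalled in Section~\ref{sec_prel}.

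\subsection{Class of $(s,p)$-superharmonic functions}

\begin{definition}\label{def_super}
A measurable $u\colon\R^n\to[-\infty,\infty]$ is \emph{$(s,p)$-superharmonic} in an open set $\Omega$ if
\begin{itemize}
\item[(i)] $u<+\infty$ a.e., and $u>-\infty$ at each point of $\Omega$;
\item[(ii)] $u$ is lower semicontinuous in $\Omega$;
\item[(iii)] $h\le u$ in $D$ whenever $D\Subset\Omega$ is open and $h\in C(\overline D)$ is a weak solution in $D$ with $h_+\in L^\infty(\R^n)$, $h\le u$ on $\partial D$, and $h\le u$ a.e.\ outside $D$;
\item[(iv)] $u_-\in\tail$.
\end{itemize}
If both $u$ and $-u$ have these properties, $u$ is \emph{$(s,p)$-harmonic} in $\Omega$.
\end{definition}

\subsection{Dirichlet boundary value problems}

\begin{definition}\label{def_perron}
Given an open set $\Omega$ and $g\in\tail$, let $\mathcal U_g$ be the set of functions $u$ which are $(s,p)$-superharmonic and bounded from below in $\Omega$, equal $g$ a.e.\ outside $\Omega$, and satisfy
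\[
\liminf_{\Omega\ni y\to x}u(y)\ge\esslimsup_{\R^n\setminus\Omega\ni y\to x}g(y)\qquad\text{for all }x\in\partial\Omega .
\]
The \emph{upper Perron solution} is $\overline H_g:=\inf_{u\in\mathcal U_g}u$ in $\Omega$, extended by $g$ outside $\Omega$. The \emph{lower Perron solution} is $\underline H_g:=-\overline H_{-g}$.
\end{definition}

Our goal is the following theorem \cite[Theorem 2]{KKP17}. The set $\Omega$ may be unbounded or disconnected.

\begin{theorem}\label{thm_perron}
Let $\Omega\subset\R^n$ be open and $g\in\tail$. Each of $\overline H_g$ and $\underline H_g$ is identically $+\infty$ in $\Omega$, or identically $-\infty$ in $\Omega$, or $(s,p)$-harmonic in $\Omega$. In the last case it is a continuous weak solution in $\Omega$.
\end{theorem}

\subsection{Conclusion}

As in the classical case, the proof needs two facts: monotone limits of solutions are solutions, and the Dirichlet problem in a ball has a solution which is continuous up to the boundary. In \cite{KKP17} the first is reached through a theory of weak supersolutions and of the summability and convergence of superharmonic functions, based on the estimates of \cite{DKP14,DKP16,KMS15}. The second is taken from the boundary regularity for the obstacle problem \cite{KKP16}. We read both facts off one inequality.

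\begin{theorem}[Harnack inequality]\label{thm_harnack}
If $v$ is a weak solution in $B_r(z)$ and is bounded there, then
\begin{equation}\label{H}
\esssup_{B_{r/4}(z)}v_++T_{z,r}(v_+)\le c\,\Big(\essinf_{B_{r/4}(z)}v_++T_{z,r}(v_-)\Big),
\qquad c=c(n,s,p,\Lambda).
\end{equation}
\end{theorem}

Apply \eqref{H} to $v-m$, where $m$ is the lower limit of $v$ at a point, in balls shrinking to that point. The right-hand side tends to zero, so both terms on the left do too. The first term turns lower semicontinuity into continuity. The second term sees all of $\R^n$. It puts monotone limits in the tail space, and it forces a solution in a ball to attain its exterior datum, although \eqref{H} is a purely interior estimate.

In substance \eqref{H} is known: compare \cite{Kas11} and \cite{KW} for $p=2$, and the Harnack inequality and tail estimate of \cite{DKP14} for general $p$. We prove it directly, without logarithmic estimates, covering lemmas of Krylov--Safonov type, or the Sobolev inequality. The proof borrows several devices: the truncation by a barrier and the extra nonlocal term in the energy estimate \cite{CCV11,Coz17}, the kernel bound of \cite[Lemma 6.1]{DPV12}, a differential inequality for level sets \cite{LU68}, the passage from a weak Harnack inequality to an upper bound as in \cite{CS09}, and the absorption argument of \cite{GG82}. Using the mass of the complement to control a solution near the boundary has precedents in \cite{Bog97,IMS16}. The Poisson modification follows \cite{GLM86,KKP17,LL17}. Our contribution is the reduction of Theorem~\ref{thm_perron} to \eqref{H}, together with the short proof of \eqref{H}. The finer properties of superharmonic functions in \cite[Theorem 1]{KKP17} are neither used nor reproved.

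Section~\ref{sec_prel} fixes the notation. Section~\ref{sec_sol} proves \eqref{H} and the properties of weak solutions that we need. Section~\ref{sec_perron} proves Theorem~\ref{thm_perron}.

\section{Preliminaries}\label{sec_prel}

The letter $c$ denotes positive constants depending only on $n,s,p,\Lambda$, while $C$ may also depend on the sets and data at hand. We write $B_r=B_r(0)$, $J(t)=|t|^{p-2}t$, and
\[
[v]^p_{D}=\int_D\int_D\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\dxy .
\]
A function $v\in W^{s,p}_{\rm loc}(D)\cap\tail$ is a \emph{weak solution} in the open set $D$ if
\[
\mathcal E(v,\varphi):=\int_{\R^n}\int_{\R^n}J\big(v(x)-v(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x,y)\dxy=0
\quad\text{for all }\varphi\in C_0^\infty(D).
\]
If $\supp\varphi\subset U\Subset D$ with $U$ open, the integral over $U\times U$ converges by H\"older's inequality. The rest converges because
\begin{equation}\label{far}
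C^{-1}\le K(x,y)(1+|y|)^{n+sp}\le C\qquad\text{for $x$ in a compact subset of $U$ and $y\notin U$}.
\end{equation}
By mollification, any $\varphi\in W^{s,p}_{\rm loc}(D)$ vanishing a.e.\ outside a compact subset of $D$ is also a test function. By a partition of unity, being a weak solution is a local property. If $v$ is a weak solution, so is $av+b$ for $a,b\in\R$. Translations and dilations preserve \eqref{kernel}. A \emph{continuous solution} in $D$ is a weak solution in $D$ which is continuous in $D$.

We abbreviate $T=T_{0,1}$ and $\mu=\mu_{0,1}$. Clearly $T_{z,r}(1)=1$ and $T_{z,r}(f_1+f_2)\le c\,T_{z,r}(f_1)+c\,T_{z,r}(f_2)$. Comparing densities gives, with $\beta:=n/(p-1)$,
\begin{equation}\label{change}
T(f)\le c\,T_{0,1/2}(f),\qquad T_{x,\rho}(f)\le c\,\rho^{-\beta}\,T(f)\quad\text{for }|x|\le1,\ 0<\rho\le1 .
\end{equation}
Finally, if $f\in\tail$ and $\esslimsup_{y\to z}|f(y)|=0$, then
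\begin{equation}\label{shrink}
T_{x,r}(f)\to0\qquad\text{as }x\to z\text{ and }r\to0 .
\end{equation}
Indeed, $|f|\le\eps$ a.e.\ in some $B_\delta(z)$, and outside this ball $\mu_{x,r}\le C r^{sp}\mu$ for $x\in B_{\delta/2}(z)$.

\section{Properties of the fractional weak solutions}\label{sec_sol}

\subsection{A priori bounds}

\begin{lemma}\label{lem_test}
Let $v$ be a weak solution in $B_r(z)$ with $v\ge0$ in $B_r(z)$. Then
\begin{align}
T_{z,r}(v_+)&\le c\,\Big(\essinf_{B_{r/2}(z)}v+T_{z,r}(v_-)\Big),\label{weak}\\
r^{s-n/p}\,[v]_{B_{r/2}(z)}&\le c\,\Big(\esssup_{B_r(z)}v+T_{z,r}(v_-)\Big).\label{energy}
\end{align}
\end{lemma}

\begin{proof}
By scaling, $B_r(z)=B_1$. Suppose first that $T(v_-)\le1$. Fix a Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_{1/2}$ and $\eta=0$ outside $B_{3/4}$. For $t\ge0$ we test the equation with
\[
w=w_t:=(\eta-v_+-t)_+,\qquad\text{and set}\quad E_t:=\{w_t>0\}\subset B_{3/4}.
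\]
Consider a pair $(x,y)$ with $d:=w(x)-w(y)>0$. Then $x\in E_t$, $0\le v(x)<1$ and $d\le1$. Put $e:=|\eta(x)-\eta(y)|$ and $G:=J(v(y)-v(x))\,d$. There are three cases.
\begin{itemize}
\item If $v(y)\ge2$, then $d=w(x)$ and $v(y)-v(x)\ge v(y)/2\ge d$. Hence
$G\ge\frac12d^p+2^{-p}w(x)v(y)^{p-1}$.
\item If $0\le v(y)<2$, then $v(y)-v(x)\ge d-e$, because $w(y)\ge\eta(y)-v(y)-t$. Distinguishing $e\le d/2$ from $e>d/2$, we get $G\ge2^{1-p}d^p-4e^p$.
\item If $v(y)<0$, then $G\ge d^p-2(1+v_-(y))^{p-1}$. Here $|y|\ge1$, so $|x-y|\ge(1+|y|)/8$.
\end{itemize}
By symmetry, the integral of $GK$ over $\{d>0\}$ equals $-\frac12\mathcal E(v,w)=0$. For each $x\in E_t$, the negative terms above, multiplied by $K$, have integral at most $c$ in $y$, since $\eta$ is bounded and Lipschitz and $T(v_-)\le1$. The set $\{d>0\}$ contains $E_t\times\{v\ge2\}$, and there $K(x,y)\ge\Lambda^{-1}(1+|y|)^{-n-sp}$. Therefore
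\begin{equation}\label{basic}
[w_t]^p_{\R^n}+N\,Y(t)\le c\,|E_t|,\qquad\text{where}\quad
N:=\int_{\{v\ge2\}}v^{p-1}\,{\rm d}\mu,\quad Y(t):=\int_{\R^n} w_t\dx .
\end{equation}

To prove \eqref{energy}, divide $v$ by any number larger than the bracket in \eqref{energy}. Then $T(v_-)\le1$ and $w_0=1-v$ in $B_{1/2}$, so \eqref{basic} gives $[v]_{B_{1/2}}\le c$, as required.

To prove \eqref{weak}, divide $v$ instead by any number larger than twice the bracket in \eqref{weak}. Then $T(v_-)\le1$ and $\essinf_{B_{1/2}}v<1/2$, so $Y>0$ on $[0,1/2]$. We must show that $T(v_+)\le c$. Let $t\le1/2$ and $x\in E_t$. At least half of the ball centered at $x$ of measure $2|E_t|$ lies outside $E_t$. Hence
\[
[w_t]^p_{\R^n}\ge\int_{E_t}w_t(x)^p\int_{\R^n\setminus E_t}\frac{{\rm d}y}{|x-y|^{n+sp}}\dx\ge\frac1c\,|E_t|^{-sp/n}\int_{E_t}w_t^p\dx .
\]
With \eqref{basic} and H\"older's inequality, this gives $Y(t)\le c|E_t|^{1+s/n}$. Now $Y(t)=\int_t^\infty|E_\tau|\,{\rm d}\tau$, so $Y'(t)=-|E_t|$ a.e. Thus $(Y^\gamma)'\le-1/c$ a.e.\ in $(0,1/2)$ for $\gamma=s/(n+s)$, and integration yields $Y(0)\ge1/c$. Then \eqref{basic} with $t=0$ gives $N\le c$, and $T(v_+)^{p-1}\le2^{p-1}+N\le c$.
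\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_harnack}]
Again $B_r(z)=B_1$. Let $M(\sigma):=\esssup_{B_\sigma}v_+$. Take $0<\sigma<\tau<1$ and $x\in B_\sigma$, and put $\rho=\tau-\sigma$, $M=M(\tau)$. We have $M\le(M-v)_++v_+$ and $(M-v)_-\le v_+$. So \eqref{weak}, applied to $M-v$ in $B_\rho(x)$, gives
\[
M\le c\,T_{x,\rho}\big((M-v)_+\big)+c\,T_{x,\rho}(v_+)\le c_1\Big(M-\esssup_{B_{\rho/2}(x)}v+T_{x,\rho}(v_+)\Big)
\]
with $c_1>1$. Set $\theta=1-1/c_1$. Rearranging, letting $x$ vary and using \eqref{change}, we obtain
\[
M(\sigma)\le\theta M(\tau)+c\,(\tau-\sigma)^{-\beta}\,T(v_+).
\]
Fix $\eps\in(0,1)$ with $\theta(1-\eps)^{-\beta}<1$ and choose $\tau=\sigma+\eps(1-\sigma)$. The finite number $Q:=\sup_{0<\sigma<1}(1-\sigma)^\beta M(\sigma)$ then satisfies $Q\le\theta(1-\eps)^{-\beta}Q+c\,T(v_+)$. Consequently
\begin{equation}\label{sup}
\esssup_{B_{1/2}}v_+\le c_2\,T(v_+).
\end{equation}
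By \eqref{sup} for $-v$, the solution $v+c_2T(v_-)$ is nonnegative in $B_{1/2}$. Applying \eqref{weak} to it in $B_{1/2}$, and using \eqref{change}, we get $T(v_+)\le c\,(\essinf_{B_{1/4}}v_++T(v_-))$. Together with \eqref{sup}, this is \eqref{H}.
\end{proof}

\subsection{Comparison principle}

The following lemma and its proof are standard; cf.\ \cite{KKP17,LL17}.

\begin{lemma}\label{lem_comp}
Let $v,w$ be continuous solutions in a bounded open set $D$. If $v\le w$ a.e.\ outside $D$ and $\limsup_{D\ni x\to z}(v(x)-w(x))\le0$ for all $z\in\partial D$, then $v\le w$ in $D$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $\varphi=(v-w-\eps)_+$ vanishes a.e.\ outside a compact subset of $D$, so $\mathcal E(v,\varphi)-\mathcal E(w,\varphi)=0$. If $\varphi(x)>\varphi(y)$, then $v(x)-v(y)>w(x)-w(y)$. As $J$ is strictly increasing, the integrand of this difference is positive wherever $\varphi(x)\ne\varphi(y)$, and it vanishes elsewhere. Hence $\varphi$ is a.e.\ constant, that is, zero. Let $\eps\to0$.
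\end{proof}

In particular, a continuous solution in $\Omega$ is $(s,p)$-harmonic in $\Omega$.

\subsection{Continuity and convergence results}

\begin{lemma}\label{lem_cont}
A locally bounded weak solution $v$ in $D$ agrees a.e.\ with a continuous solution in $D$.
\end{lemma}

\begin{proof}
Let $z\in D$ and $m=\essliminf_{y\to z}v(y)$. Apply \eqref{H} to $v-m$ in $B_r(z)$. The infimum vanishes, and $T_{z,r}((v-m)_-)\to0$ as $r\to0$ by \eqref{shrink}. Hence $\esslimsup_{y\to z}v(y)\le m$. So $v$ has an essential limit at every point of $D$. These limits define a continuous function, which equals $v$ at Lebesgue points.
\end{proof}

\begin{lemma}[Harnack's convergence theorem]\label{lem_conv}
Let $v_j$ be continuous solutions in $D$ which increase pointwise in $\R^n$ to $v$. Then either $v\equiv+\infty$ in $D$, or $v$ is a continuous solution in $D$.
\end{lemma}

\begin{proof}
The limit $v$ is lower semicontinuous in $D$, and $v\ge v_1\in\tail$. Suppose that $m:=v(z)<\infty$ for some $z\in D$, and let $B_r(z)\Subset D$. In \eqref{H} for $v_j-m$ the infimum vanishes, since $v_j(z)\le m$. Letting $j\to\infty$, by monotone and dominated convergence we get
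\[
\sup_{B_{r/4}(z)}(v-m)_++T_{z,r}\big((v-m)_+\big)\le c\,T_{z,r}\big((v-m)_-\big).
\]
The right-hand side is finite, and it tends to zero with $r$ by \eqref{shrink}. Thus $v\in\tail$, $v$ is finite in $B_{r/4}(z)$, and $v$ is continuous at $z$. In particular $v$ is finite a.e., so the admissible points $z$ are dense in $D$ and the balls $B_{r/4}(z)$ cover $D$. Hence $v$ is finite, and therefore continuous, at every point of $D$.

It remains to check the equation in $B=B_{r/2}(z)$ whenever $B_r(z)\Subset D$. Since $v_1\le v_j\le v$, estimate \eqref{energy} for $v_j-\inf_{B_r(z)}v_1$ bounds $[v_j]_B$ uniformly in $j$. By Fatou's lemma, $v\in W^{s,p}(B)$. The functions $J(v_j(x)-v_j(y))$ are bounded in $L^{p/(p-1)}(B\times B,K\dxy)$ and converge pointwise, hence weakly. So, for $\varphi\in C_0^\infty(B)$, we may pass to the limit in the part of $\mathcal E(v_j,\varphi)$ over $B\times B$. In the remaining part we use dominated convergence, by \eqref{far} and $|v_j|\le|v_1|+|v|\in\tail$. Thus $\mathcal E(v,\varphi)=0$.
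\end{proof}

\section{The Perron method}\label{sec_perron}

The Dirichlet problem is needed only in balls.

\begin{lemma}\label{lem_dir}
Let $B\Subset B'$ be balls and let $f\in\tail$ be Lipschitz in $B'$. There is a weak solution $v$ in $B$ which equals $f$ outside $B$ and is bounded and continuous in $B'$.
\end{lemma}

\begin{proof}
\emph{Existence.} For $x\in B$ and $t\in\R$, let $b(x,t):=\int_{\R^n\setminus B'}J(t-f(y))K(x,y)\dy$. This function is continuous and increasing in $t$, and $|b|\le C(1+|t|^{p-1})$ by \eqref{far}. For $t>0$ we have $J(t-a)\ge(t/2)^{p-1}-2|a|^{p-1}$. So, by \eqref{far} again, there is $L\ge\sup_{B'}|f|$ with $b(x,-L)\le0\le b(x,L)$ for all $x\in B$. Consider the convex continuous functional
\[
I(v)=\frac1p\int_{B'}\int_{B'}|v(x)-v(y)|^pK(x,y)\dxy+2\int_B\int_0^{v(x)}b(x,t)\,{\rm d}t\dx
\]
on the functions $v\in W^{s,p}(B')$ which equal $f$ outside $B$. Truncating $v|_{B'}$ at the levels $\pm L$ does not increase $I$. Hence there is a minimizing sequence bounded by $L$ in $B'$, and it is bounded in $W^{s,p}(B')$. A weak limit $v$ of a subsequence is a minimizer with $|v|\le L$ in $B'$. Its Euler--Lagrange equation is $\mathcal E(v,\varphi)=0$ for $\varphi\in C_0^\infty(B)$. By Lemma~\ref{lem_cont} we may take $v$ continuous in $B$.

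\emph{Continuity at $z\in\partial B$.} Suppose that $m:=\liminf_{x\to z}v(x)<f(z)$. Then there are $x_i\in B$ with $x_i\to z$ and $v(x_i)\to m$. Let $r_i=\dist(x_i,\partial B)$. By \eqref{H} in $B_{r_i}(x_i)$ and by \eqref{shrink},
\[
T_{x_i,r_i}\big((v-m)_+\big)\le c\,(v(x_i)-m)_++c\,T_{x_i,r_i}\big((v-m)_-\big)\to0 .
\]
However, $B_{3r_i}(x_i)\setminus B$ contains a ball of radius $r_i$. Its $\mu_{x_i,r_i}$-measure is at least $1/c$, and on it $v-m=f-m\ge(f(z)-m)/2$ for large $i$. This is a contradiction. So $v$ is lower semicontinuous at $z$, and the same argument applies to $-v$.
\end{proof}

\subsection{Poisson modification}

\begin{lemma}\label{lem_poisson}
Let $u$ be $(s,p)$-superharmonic in $\Omega$ and let $B\Subset\Omega$ be a ball. There is an $(s,p)$-superharmonic function $P_Bu\le u$ in $\Omega$ which equals $u$ outside $B$ and is a continuous solution in $B$.
\end{lemma}

\begin{proof}
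Take a ball $B'$ with $B\Subset B'\Subset\Omega$. Define $f_j=\min\{u,j\}$ outside $B'$, and
\[
f_j(x)=\inf_{y\in B'}\big(\min\{u(y),j\}+j|x-y|\big)\qquad\text{for }x\in B'.
\]
Since $u$ is lower semicontinuous and bounded from below in $B'$, the $f_j$ are Lipschitz in $B'$ and increase to $u$ everywhere. They are bounded from above and lie in $\tail$. Let $v_j$ be the solution given by Lemma~\ref{lem_dir} for $f_j$. Then $v_j\le v_{j+1}$ by Lemma~\ref{lem_comp}, and $v_j\le u$ by Definition~\ref{def_super}(iii).

Set $w=P_Bu:=\lim_jv_j$. Then $v_1\le w\le u$, and $w=u$ outside $B$. Moreover $w$ is lower semicontinuous in $B'$, hence in $\Omega$. So $w$ satisfies (i), (ii) and (iv) of Definition~\ref{def_super}. As $w\le u<\infty$ a.e., Lemma~\ref{lem_conv} shows that $w$ is a continuous solution in $B$.

To verify (iii), let $D$ and $h$ be as in that condition, with $h\le w$ on $\partial D$ and a.e.\ outside $D$. Since $w\le u$, condition (iii) for $u$ gives $h\le u$ in $D$, so $h\le w$ in $D\setminus B$. Thus $h\le w$ on $\partial(D\cap B)$ and a.e.\ outside $D\cap B$. As $h-w$ is upper semicontinuous on $\overline D$, Lemma~\ref{lem_comp} gives $h\le w$ in $D\cap B$ as well.
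\end{proof}

\subsection{Perron solutions}

\begin{proof}[Proof of Theorem \ref{thm_perron}]
It suffices to consider $H=\overline H_g$. If $\mathcal U_g$ is empty, then $H\equiv+\infty$ in $\Omega$, so assume it is not. After a change on a null set outside $\Omega$, each member of $\mathcal U_g$ equals $g$ everywhere outside $\Omega$. Directly from the definitions, $\mathcal U_g$ contains the minimum of any two of its members. By Lemma~\ref{lem_poisson} it is also closed under $u\mapsto P_Bu$ for every ball $B\Subset\Omega$, since $P_Bu$ is bounded from below on $\overline B$ and equals $u$ elsewhere.

We first reduce to a countable family. Since $H\le P_Bu\le u$, for each rational $q$ we have
\[
\{x\in B:H(x)<q\}=\bigcup_{u\in\mathcal U_g}\{x\in B:P_Bu(x)<q\}.
\]
The sets on the right are open, so countably many of them have the same union. Letting $q$ vary and covering $\Omega$ by countably many balls $B$, we find $w_1,w_2,\ldots\in\mathcal U_g$ with $\inf_jw_j=H$ at every point.

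Now fix any ball $B\Subset\Omega$ and set
\[
u_1=P_Bw_1,\qquad u_{j+1}=P_B\min\{u_j,w_{j+1}\}.
\]
The $u_j$ belong to $\mathcal U_g$, are continuous solutions in $B$, and decrease. Since $H\le u_j\le w_j$, their limit is $H$ everywhere in $\R^n$. By Lemma~\ref{lem_conv} for $-u_j$, either $H\equiv-\infty$ in $B$, or $H$ is a continuous solution in $B$.

If the first case occurs for every ball, then $H\equiv-\infty$ in $\Omega$. If the second occurs for one ball, then $H\in\tail$. So $H$ is finite a.e., and the second case occurs for every ball. Then $H$ is a continuous solution in $\Omega$, and it is $(s,p)$-harmonic by Lemma~\ref{lem_comp}.
\end{proof}

\begin{remark}
The lower bound and the boundary inequality in Definition~\ref{def_perron} matter only in that minima and Poisson modifications preserve them. The proof therefore also covers the more general Perron solutions mentioned in \cite{KKP17}, for which these two requirements are dropped.
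\end{remark}

\end{document}
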